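# Universal valued Abelian groups without a growth condition, and the exact range of the extension theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Niemiec proved existence, uniqueness and extension theorems for universal valued Abelian groups under the growth condition $|nx|=o(n)$. We prove these theorems for the class of all separable valued Abelian groups. The resulting group is an extension of the Gurariĭ space by the Shkarin–Niemiec group. We then determine exactly how far the compactness hypothesis in the extension theorem can be weakened. We also prove Niemiec's conjecture that a group of finite exponent isometric to a Urysohn space is Boolean, in a form that covers all torsion groups with bi-invariant metrics.

## 1. Introduction

Groups are Abelian except in Theorem C. A *semivalue* is a symmetric subadditive function $|\cdot|:G\to[0,\infty)$ with $|0|=0$. It is a *value* if it vanishes only at $0$. An *embedding* is an isometric homomorphism. Put
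$$\|x\|=\lim_n |nx|/n=\inf_n|nx|/n .$$
A valued group is *of class $\mathcal O_0$* if $\|\cdot\|\equiv0$. A *modulus* is a nonzero, continuous, nondecreasing, subadditive function $[0,\infty)\to[0,\infty)$ vanishing at $0$.

### Known results

For $r\in\{1,\infty\}$ and $N\in\{0,2,3,\dots\}$, let $\mathfrak G_r(N)$ consist of the separable valued groups $G$ of class $\mathcal O_0$ with $|\cdot|\le r$ and $NG=0$.

Niemiec [N, Theorem 1.1] proved that $\mathfrak G_r(N)$ has a unique complete member $\mathbb G_r(N)$ with dense torsion and the following property: for finite $F\le H$ in the class, every embedding $F\to\mathbb G_r(N)$ extends to $H$. The group $\mathbb G_\infty(0)$ was first constructed by Shkarin [S]. Niemiec's second main theorem [N, Theorem 1.2] extends homomorphisms with precompact range, and isomorphisms between compact subgroups, with control of their moduli. Later work [D2, CL] establishes genericity and dynamical properties of these groups. The class $\mathcal O_0$ excludes $\mathbb Z$ with its usual value and every nonzero normed space.

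Doucha [D1] constructed a separable valued group in which every separable valued group embeds. Its defining extension property concerns certain free direct summands of a countable dense subgroup. To my knowledge, no analogue of [N, Theorem 1.2] has been proved outside $\mathcal O_0$.

Niemiec showed that compactness is necessary in his extension theorem for *bounded* subgroups, and left the unbounded case open [N, Proposition 4.10, Remark 4.11]. He also conjectured that $\mathbb G_r(2)$ is the only valued group of finite exponent isometric to the Urysohn space $\mathbb U_r$ of diameter $r$ [N, §10], and he excluded exponent $3$. Doucha [D2] conjectured the same restriction on the exponent for the rational Urysohn space.

### New results

**Theorem A.** There is a complete separable valued group $\mathbb A$, unique up to isometric isomorphism, with the following property.

**(E)** If $F\le H$ are finitely generated valued groups, $\varphi:F\to\mathbb A$ is an embedding, $S\subset F$ is finite and $\varepsilon>0$, then some embedding $\psi:H\to\mathbb A$ satisfies $|\psi s-\varphi s|<\varepsilon$ for all $s\in S$.

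Moreover:

**(a)** Let $H$ be any separable valued group, $K$ a closed subgroup, and $\varphi:K\to\mathbb A$ a continuous homomorphism with precompact range. There is a modulus $\omega$ with $|\varphi x|\le\omega(|x|)$. For every such $\omega$, the map $\varphi$ extends to a homomorphism $\Phi:H\to\mathbb A$ with $|\Phi x|\le\omega(|x|)$ and $\ker\Phi=\ker\varphi$. It can be chosen so that, for all moduli $\rho,\sigma$ satisfying
$$\sigma(t)+\rho(s)\le\rho(\omega(t)+s)\qquad(s,t\ge0),\tag{1}$$
the inequality $\sigma(\operatorname{dist}(x,\ker\varphi))\le\rho(|\Phi x|)$ holds on $H$ whenever it holds on $K$.

**(b)** Every topological isomorphism $\varphi$ between compact subgroups of $\mathbb A$ extends to a topological automorphism of $\mathbb A$. If moduli $\omega,\tau$ satisfy
$$t+\tau(s)\le\tau(\omega(t)+s),\qquad t+\omega(s)\le\omega(\tau(t)+s)\qquad(s,t\geq 0),\tag{2}$$
and $\varphi$ satisfies
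$$|\varphi x|\le\omega(|x|),\qquad |x|\le\tau(|\varphi x|),\tag{3}$$
then the automorphism can be chosen to satisfy (3).

**(c)** The subgroup $\mathbb A_0=\{x:\|x\|=0\}$ is isometrically isomorphic to $\mathbb G_\infty(0)$, and $\{x:Nx=0\}$ to $\mathbb G_\infty(N)$ for $N\ge2$. The quotient $\mathbb A/\mathbb A_0$, with the quotient value, is the Gurariĭ Banach space.

Taking all moduli to be the identity gives the isometric versions of (a) and (b). Thus Theorem A removes the hypothesis $\mathcal O_0$ from both of Niemiec's main theorems.

Call an embedding $K\to M$ *extendable* if it extends to an embedding of every separable valued group $H\supset K$. Consider this condition on $K$:

**(C)** For every sequence $(g_j)$ in $K$ and every $\varepsilon>0$, there are $i<j$ with $|g_i|+|g_j-g_i|\le|g_j|+\varepsilon$.

It is the base-point form of the collinearity property of metric spaces studied by Kalton [K] and Melleray [M].

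**Theorem B.** Let $K$ be a complete separable valued group.

1. The following are equivalent: $K$ has an extendable embedding into $\mathbb A$; $K$ has an extendable embedding into some separable valued group; $K$ satisfies (C).
2. The following are equivalent: every embedding $K\to\mathbb A$ is extendable; any two embeddings $K\to\mathbb A$ differ by an isometric automorphism of $\mathbb A$; $K$ is compact.
3. If $K\in\mathfrak G_\infty(N)$ is not compact, then no embedding $K\to\mathbb G_\infty(N)$ extends to all $H\supset K$ in $\mathfrak G_\infty(N)$. In particular, there are two embeddings that do not differ by an isometric automorphism.

In part 1 we construct a canonical *saturated* copy of $K$ in $\mathbb A$. The extension statements with prescribed moduli in Theorem A hold for saturated copies as well as compact ones (Proposition 10). Part 3 settles the problem in [N, Remark 4.11].

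Condition (C) holds for compact groups. It also holds for finitely generated groups with word metrics, finite-dimensional polyhedral normed spaces, and their subgroups. To see this, write each $g_j$ as a shortest nonnegative combination of the signed generators, or of the vertices of the unit ball. Then pass to a subsequence along which each coefficient is nondecreasing or convergent. In contrast, (C) fails for $\mathbb Z$ with the value $|n|+1$ for $n\ne0$.

Part 2 shows that $\varepsilon$ cannot be removed from (E). Indeed, otherwise every embedding of $\mathbb Z$ would be extendable, one generator at a time. Hence no complete separable valued group is both universal and exactly homogeneous for finitely generated subgroups. Such a group was announced in the early preprint [D0], but the group built there has dense torsion and so belongs to $\mathcal O_0$.

**Theorem C.** Let $G$ be a group, not necessarily Abelian, with a bi-invariant metric making it isometric to $\mathbb U_r$, where $0<r\le\infty$. Then either $x^2=1$ for all $x\in G$, or the elements of finite order form a meagre set.

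This implies the conjectures of Niemiec and Doucha; see §7.

**Sources of the methods.** Section 2 adapts standard metric Fraïssé arguments [BY], following the treatment of types over Banach spaces by Ben Yaacov and Henson [BH]. They proved that linear types over a Banach space form a separable space exactly when the space is finite-dimensional and polyhedral. Our main technical step, Proposition 7, is the corresponding separability theorem for groups. Its case $K=0$ is essentially Doucha's approximation result in [D1]. Universality alone is his theorem and is not claimed as new.

## 2. Types and saturation

A group with a semivalue is tacitly replaced by its quotient by the null subgroup. Two valued groups with a common subgroup $F$ can be amalgamated over $F$ by putting
$$|(x_1,x_2)|=\inf_{f\in F}\big(|x_1-f|+|x_2+f|\big)$$
on their product.

Tuples are finite and may be empty. For $n$-tuples $a,b$ and $k\in\mathbb Z^n$, write $k\cdot a=\sum k_ia_i$, $|k|_1=\sum|k_i|$ and $d(a,b)=\max_i|a_i-b_i|$. The standard basis of $\mathbb Z^n$ is $(e_i)$. The symbol $[P]$ is $1$ if $P$ holds and $0$ otherwise.

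Fix a separable valued group $K$. Let $S_n(K)$ be the set of semivalues $q$ on $K\times\mathbb Z^n$ with $q(g,0)=|g|$, equipped with the metric
$$D(q,q')=\sup_{g\in K,\ k\ne0}\frac{|q(g,k)-q'(g,k)|}{|k|_1}.$$
The supremum is finite because $|q(g,k)-|g||\le|k|_1\max_iq(0,e_i)$.

The *type* of a tuple $a$ in a valued group containing $K$ is $\operatorname{tp}(a)(g,k)=|g+k\cdot a|$. For tuples in the same group, $D(\operatorname{tp}a,\operatorname{tp}b)\le d(a,b)$.

**Lemma 1.** Let $a$ be a tuple in a separable group $G\supset K$, and suppose $D(\operatorname{tp}a,q)\le\delta$. Then some separable $G'\supset G$ contains a tuple $b$ of type $q$ with $d(a,b)\le\delta$.

*Proof.* On $G\times\mathbb Z^n$ define the semivalue
$$Q(x,k)=\inf_{g\in K,\ l\in\mathbb Z^n}\big(|x-g+(k-l)\cdot a|+q(g,l)+\delta|k-l|_1\big).$$
Since $q(g,l)+\delta|l|_1\ge|g+l\cdot a|$, we have $Q(x,0)=|x|$. For $x\in K$, the first and third terms sum to at least $q(x-g,k-l)$, so $Q(x,k)=q(x,k)$. Finally, $Q(-a_i,e_i)\le\delta$. Take $b_i=(0,e_i)$. ∎

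**Definition.** A complete separable valued group $M\supset K$ is *saturated over $K$* if the following holds. For every separable $M'\supset M$, all tuples $a$ in $M$ and $b$ in $M'$, and every $\varepsilon>0$, there is $b'$ in $M$ with $D(\operatorname{tp}(a,b),\operatorname{tp}(a,b'))<\varepsilon$.

**Lemma 2.** For a complete separable $M\supset K$, the following are equivalent.

(i) $M$ is saturated over $K$.

(ii) If $a\in M^m$, $q\in S_{m+n}(K)$ extends $\operatorname{tp}a$, and $\varepsilon>0$, then $M$ contains a tuple $(a',b')$ of type $q$ with $d(a,a')<\varepsilon$.

(iii) If $a\in M^m$, $H\supset K+\langle a\rangle$ is a separable valued group, and $\varepsilon>0$, then some embedding $H\to M$ fixes $K$ pointwise and moves each $a_i$ by less than $\varepsilon$.

*Proof.* (i)⇒(ii). Choose $\delta_j>0$ with $3\sum_{j\ge0}\delta_j<\varepsilon$. By amalgamation, some separable extension of $M$ contains $b$ with $\operatorname{tp}(a,b)=q$. Saturation then gives a tuple $c^0$ in $M$, beginning with $a$, such that $D(\operatorname{tp}c^0,q)<\delta_0$.

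Suppose $D(\operatorname{tp}c^j,q)<\delta_j$. Lemma 1 gives a tuple $u$ of type $q$ in an extension of $M$, with $d(c^j,u)\le\delta_j$. Choose $c^{j+1}$ in $M$ with
$$D(\operatorname{tp}(c^j,u),\operatorname{tp}(c^j,c^{j+1}))<\delta_{j+1}.$$
Then $D(\operatorname{tp}c^{j+1},q)<\delta_{j+1}$ and $d(c^j,c^{j+1})\le\delta_j+2\delta_{j+1}$. The limit of $(c^j)$ is the required tuple.

(ii)⇒(iii). Let $(h_i)$ be a dense sequence in $H$ beginning with $a$. Starting from $c^m=a$, choose $c^{n+1}\in M^{n+1}$ of type $\operatorname{tp}(h_1,\dots,h_{n+1})$ whose first $n$ coordinates are within $2^{-n-2}\varepsilon$ of $c^n$. Put $c_i=\lim_nc^n_i$. The map $g+\sum k_ih_i\mapsto g+\sum k_ic_i$, for $g\in K$, is well defined and isometric. It extends to $H$ by completeness.

(iii)⇒(i). Let $\theta:M'\to M$ be given by (iii) and put $b'=\theta b$. Then $\operatorname{tp}(a,b)=\operatorname{tp}(\theta a,b')$, which is within $\varepsilon$ of $\operatorname{tp}(a,b')$. ∎

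For $K=0$, clearly (iii)⇒(E)⇒(ii). So (E) means saturation over $0$.

**Lemma 3.** If every $S_n(K)$ is separable, then some group is saturated over $K$.

*Proof.* Fix countable dense sets $T_n\subset S_n(K)$. Let $G\supset K$ have a countable dense subset $X$. Applying Lemma 1 and amalgamation countably many times, we obtain a separable $G^+\supset G$ with the following property. For all $m,n$, all $x\in X^m$ and all $q\in T_{m+n}$, it contains a tuple $(a',b')$ of type $q$ with
$$d(x,a')\le D(\operatorname{tp}x,\,q|_{K\times\mathbb Z^m}).$$
Put $G_0=K$ and $G_{j+1}=G_j^+$, using dense sets $X_j\subset G_j$. Let $M$ be the completion of $\bigcup G_j$.

Given $a,b,\varepsilon$ as in the definition of saturation, choose $q\in T_{m+n}$ within $\varepsilon$ of $\operatorname{tp}(a,b)$, and choose $x$ in some $X_j^m$ within $\varepsilon$ of $a$. The corresponding tuple $(a',b')$ satisfies $d(a,a')<3\varepsilon$. Hence $D(\operatorname{tp}(a,b),\operatorname{tp}(a,b'))<4\varepsilon$. ∎

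**Lemma 4.** Saturation over $K$ implies saturation over $0$. The converse holds if $K$ is precompact.

*Proof.* Distances between types over $0$ are at most the corresponding distances over $K$, which gives the first assertion.

For the converse, fix $a,b,\varepsilon$ and let the tuple $c$ be an $\varepsilon$-net in $K$. Choose $b'$ in $M$ so that the types of $(c,a,b)$ and $(c,a,b')$ over $0$ are within $\varepsilon$. For $g\in K$ and $k\ne0$, replacing $g$ by a nearest $c_i$ gives
$$\big||g+k\cdot(a,b)|-|g+k\cdot(a,b')|\big|\le2\varepsilon+\varepsilon(1+|k|_1)\le4\varepsilon|k|_1 .\qquad∎$$

## 3. Condition (C) and separability of types

Put $\Delta(x)=|x|-\|x\|\ge0$. This function is $2$-Lipschitz, and $\Delta(nx)=o(n)$ for each $x$.

**Lemma 5.** For every tuple $a$ and every $\eta>0$, there is $C\ge0$ with $\Delta(l\cdot a)\le\eta|l|_1+C$ for all integer vectors $l$.

*Proof.* Otherwise there are $l_j$ with $|l_j|_1\to\infty$ and $\Delta(l_j\cdot a)\ge\eta|l_j|_1$. We may assume $l_j/|l_j|_1\to u$. Take an integer vector $w$ and an integer $p\geq1$, and put $n_j=\lfloor|l_j|_1/p\rfloor$. Comparing $l_j\cdot a$ with $n_j(w\cdot a)$ gives
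$$\eta\le\limsup_j\frac{\Delta(l_j\cdot a)}{|l_j|_1}\le2\,|u-w/p|_1\max_i|a_i|.$$
This is false when $w/p$ is close enough to $u$. ∎

The semivalue $\|\cdot\|$ is $\mathbb Z$-homogeneous, so it induces a seminorm on $V=K\otimes\mathbb Q$. We use the same symbol for $g\in K$ and its image in $V$.

**Lemma 6.** If $K$ satisfies (C), then $E:=\sup_K\Delta$ is finite and $(V,\|\cdot\|)$ satisfies (C).

*Proof.* **Step 1: $\Delta$ is bounded.** Suppose it is not. We construct a sequence with $\Delta(g_j)\ge2$ and
$$|g_i|+|g_j-g_i|\ge|g_j|+1\qquad(i<j),\tag{4}$$
which contradicts (C).

Let $g=(g_1,\dots,g_m)$ be already chosen. By Lemma 5, $\Delta(l\cdot g)\le\frac12|l|_1+C$ for some $C$. Choose $h_0$ with $\Delta(h_0)\ge2+4C\max_i|g_i|$. The function
$$\Psi(l)=|h_0+l\cdot g|+\|l\cdot g\|+|l|_1$$
attains its minimum on $\mathbb Z^m$, say at $l$. Put $h=h_0+l\cdot g$.

From $\Psi(l)\le\Psi(0)=|h_0|\le|h|+|l\cdot g|$ we get $|l|_1\le\Delta(l\cdot g)$, and so $|l|_1\le2C$. Hence $\Delta(h)\ge\Delta(h_0)-2|l\cdot g|\ge2$. From $\Psi(l)\le\Psi(l-e_i)$ we get
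$$|h|\le|h-g_i|+\|g_i\|+1\le|h-g_i|+|g_i|-1.$$
So we can take $g_{m+1}=h$.

**Step 2: some finitely generated subgroup $F$ satisfies $\operatorname{dist}(g,F)\le2$ for all $g\in K$.** Otherwise we can choose $g_j$ recursively with $\operatorname{dist}(g_j,F_j)>2$, where $F_j=\langle g_i:i<j\rangle$. Changing $g_j$ within its coset, we also arrange $|g_j|\le\operatorname{dist}(g_j,F_j)+1$. For $i<j$ we then have $|g_i|>2$ and $|g_j-g_i|\ge|g_j|-1$. This gives (4) again.

**Step 3.** Write $F=\langle s_1,\dots,s_p\rangle$. Every $g/m\in V$ is within $2$ of a rational combination of the $s_i$. Rounding the coefficients shows that it is within $R=2+\sum|s_i|$ of the image of $K$.

Given a sequence $(v_j)$ in $V$ and an integer $T\geq 1$, choose $h_j\in K$ with $\|h_j-Tv_j\|\le R$. By (C), some $i<j$ satisfy $|h_i|+|h_j-h_i|\le|h_j|+1$. Therefore
$$\|v_i\|+\|v_j-v_i\|\le\|v_j\|+(E+1+4R)/T .$$
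Since $T$ is arbitrary, $V$ satisfies (C). ∎

**Proposition 7.** If a separable valued group $K$ satisfies (C), then every $S_n(K)$ is separable.

*Proof.* Let $K_0$ be a countable dense subgroup of $K$, and let $P=K_0\times\mathbb Z^n$. For a finite set $A\subset P$ containing all $(0,e_i)$, and a function $w:A\to\mathbb Q_{\ge0}$, define
$$q_{A,w}(z)=\inf\Big\{|g|+\sum_{a\in A}|\nu_a|\,w(a):\ z=(g,0)+\sum_{a\in A}\nu_aa,\ g\in K,\ \nu_a\in\mathbb Z\Big\}.$$
There are countably many such semivalues. We show that those belonging to $S_n(K)$ are dense.

Fix $q\in S_n(K)$ and $\eta>0$. Choose $w:P\to\mathbb Q$ with $q\le w\le q+\eta$, and write $q_A=q_{A,w|_A}$. Then $q_A\ge q$ and $q_A\in S_n(K)$. Suppose that $D(q,q_A)>6\eta$ for every $A$.

Both $q$ and $q_A$ are $1$-Lipschitz in the $K$-coordinate. So we can recursively choose $z_j=(g_j,k_j)\in P$, with $m_j:=|k_j|_1\ge1$, such that
$$q_{A_j}(z_j)>q(z_j)+6\eta m_j,\qquad A_j=\{(0,e_1),\dots,(0,e_n)\}\cup\{z_i:i<j\}.$$
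Put $L=\max_iw(0,e_i)$. For all $i<j$ and all integers $\nu\ge0$, it follows that
$$q(z_j)+6\eta m_j<\nu\,w(z_i)+|g_j-\nu g_i|+L|k_j-\nu k_i|_1.\tag{5}$$

Write $q(z_j)=|g_j|+c_jm_j$, so that $|c_j|\le L$. Passing to a subsequence, assume that for all $i,j$,
$$|c_i-c_j|\le\eta,\qquad L\,|k_i/m_i-k_j/m_j|_1\le\eta .$$
After a further passage to a subsequence, one of two cases occurs.

*Case 1: $k_j$ is constant.* Write $m=m_j$. By (C), choose $i<j$ with $|g_i|+|g_j-g_i|\le|g_j|+\eta$. For $\nu=1$, the right side of (5) is at most
$$|g_j|+c_im+2\eta\le q(z_j)+3\eta m,$$
a contradiction.

*Case 2: $m_j\to\infty$.* Put $v_j=g_j/m_j\in V$. By Lemma 6 and Ramsey's theorem, we may assume that $E/m_1\le\eta$ and
$$\|v_i\|+\|v_j-v_i\|\le\|v_j\|+\eta\qquad(i<j).$$
In (5) take $i=1$ and $\nu=\lfloor m_j/m_1\rfloor$, so that $\nu m_1/m_j\to1$. After division by $m_j$, the three terms on the right are at most
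$$\|v_1\|+c_1+2\eta,\qquad \|v_j-v_1\|+o(1),\qquad \eta+o(1),$$
respectively. The first two estimates use $|g|\le\|g\|+E$. The sum is at most
$$\|v_j\|+c_j+5\eta+o(1)\le q(z_j)/m_j+5\eta+o(1).$$
This contradicts (5) for large $j$. ∎

The converse refines the counting argument of [N, Proposition 4.10].

**Proposition 8.** Suppose $K$ fails (C). Let $N\ge3$, or let $N=2$ and $2K=0$. Then there are values $q_J$ $(J\subset\mathbb N)$ on $K\times\mathbb Z/N$, extending the value of $K$, such that no embedding of $K$ into a separable valued group extends to all the groups $(K\times\mathbb Z/N,q_J)$.

*Proof.* There are $\delta>0$ and $(g_j)$ with $|g_j-g_i|>|g_j|-|g_i|+3\delta$ for $i<j$. Pass to a subsequence with $|g_j|\ge|g_i|-\delta$ for $i<j$. Then
$$|g_j-g_i|\ge\big||g_j|-|g_i|\big|+\delta\qquad(i\ne j).$$
Define
$$f_J(g)=\min\Big(|g|+2\delta,\ \inf_{j\in J}\big(|g_j|+\delta+|g-g_j|\big)\Big).$$
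This function is $1$-Lipschitz and satisfies $|g|+\delta\le f_J(g)\le|g|+2\delta$. Moreover, $f_J(g_i)-|g_i|$ equals $\delta$ for $i\in J$ and $2\delta$ for $i\notin J$.

Set $q_J(g,0)=|g|$, $q_J(g,1)=f_J(g)$, $q_J(g,-1)=f_J(-g)$, and $q_J(g,u)=|g|+2\delta$ for all other $u$. This function is symmetric. If one summand lies in $K$, the triangle inequality follows from the Lipschitz property. If neither does, then
$$q_J(g+h,u+v)\le|g|+|h|+2\delta\le q_J(g,u)+q_J(h,v).$$
So $q_J$ is a value.

Suppose an embedding $\iota$ of $K$ extends for every $J$, and let $x_J$ be the image of $(0,1)$. Then $|\iota g+x_J|=f_J(g)$ for all $g$. Thus $|x_J-x_{J'}|\ge\delta$ for $J\ne J'$, and the target is not separable. ∎

## 4. Extension with prescribed moduli

We use Niemiec's formula from [N, Lemma 2.7].

**Lemma 9.** Let $F\le H$, and let $\varphi:F\to M$ be a homomorphism with $|\varphi g|\le\omega(|g|)$ for a modulus $\omega$. Then
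$$\lambda(x)=\inf_{g\in F}\big(\omega(|x-g|)+|\varphi g|\big)$$
is a semivalue on $H$ with $\lambda(x)\le\omega(|x|)$, and $\lambda(g)=|\varphi g|$ on $F$. If $F$ is closed, the null subgroup of $\lambda$ is $\ker\varphi$. If (1) holds and $\sigma(\operatorname{dist}(x,\ker\varphi))\le\rho(\lambda(x))$ on $F$, then this inequality holds on $H$.

*Proof.* The first assertions follow from subadditivity. If $\lambda(x)=0$, then $x\in\overline F$, which gives the statement about kernels. For the last assertion, every $g\in F$ satisfies
$$\sigma(\operatorname{dist}(x,\ker\varphi))\le\sigma(|x-g|)+\rho(|\varphi g|)\le\rho\big(\omega(|x-g|)+|\varphi g|\big).$$
Take the infimum and use the continuity of $\rho$. ∎

**Proposition 10.**

(a) Let $K$ be a closed subgroup of a separable valued group $H$. Let $\varphi:K\to M$ be a homomorphism with $|\varphi x|\le\omega(|x|)$, and suppose $M$ is saturated over $\varphi(K)$. Then $\varphi$ has an extension $\Phi:H\to M$ with all the properties listed in Theorem A(a).

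(b) Let $M$ and $M'$ be saturated over $K$ and $K'$, respectively. Assume (2). Then every isomorphism $\varphi:K\to K'$ satisfying (3) extends to an isomorphism $M\to M'$ satisfying (3).

*Proof.* (a) Take $\lambda$ from Lemma 9. The valued quotient of $(H,\lambda)$ is separable, and the image of $K$ in it is a copy of $\varphi(K)$. By Lemma 2(iii), this quotient embeds into $M$ over $\varphi(K)$. The resulting homomorphism $\Phi$ satisfies $|\Phi x|=\lambda(x)$, so Lemma 9 applies.

(b) Call $(a,b)\in M^n\times M'^n$ *good* if, for all $g\in K$ and $k\in\mathbb Z^n$, the elements $x=g+k\cdot a$ and $y=\varphi g+k\cdot b$ satisfy $|y|\le\omega(|x|)$ and $|x|\le\tau(|y|)$. Goodness passes to initial segments and to limits. The empty pair is good. For a good pair, $x\mapsto y$ is a well-defined injective homomorphism on $K+\langle a\rangle$.

Let $(a,b)$ be good and let $c\in M$. Apply Lemma 9 to this homomorphism, with $\rho=\tau$ and $\sigma=\mathrm{id}$. We obtain a semivalue $\lambda$ on $M$ with $\lambda(x)\le\omega(|x|)$ and $|x|\le\tau(\lambda(x))$. The formula
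$$q(\varphi g,k,l)=\lambda(g+k\cdot a+lc)$$
defines a member of $S_{n+1}(K')$ extending the type of $b$. By Lemma 2(ii), it is the type of some $(b',c')$ in $M'$ with $b'$ arbitrarily close to $b$. The pair $((a,c),(b',c'))$ is good. By symmetry, we can instead prescribe the new element of $M'$ and perturb $a$.

Alternate these two steps, moving old coordinates by less than $2^{-n}$ at step $n$. Prescribe every member of fixed countable dense subsets of $M$ and $M'$ infinitely often. Each coordinate converges, and a coordinate introduced at step $n$ subsequently moves by at most $2^{-n}$. Hence the two limit sequences are dense. They define an isomorphism between dense subgroups that extends $\varphi$ and satisfies (3). This isomorphism and its inverse are uniformly continuous, so they extend to the completions. ∎

## 5. Proof of Theorem A

The trivial group satisfies (C). Proposition 7 and Lemma 3 therefore give a group $\mathbb A$ saturated over $0$, which is property (E). Uniqueness is Proposition 10(b) with $K=K'=0$ and $\omega=\tau=\mathrm{id}$.

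**Parts (a) and (b).** By Lemma 4, $\mathbb A$ is saturated over every precompact subgroup. In view of Proposition 10, only the existence of suitable moduli remains.

If $\varphi$ is continuous with bounded range, then $t\mapsto\sup\{|\varphi x|:|x|\le t\}$ is bounded, nondecreasing, and tends to $0$ at $0$. Its least concave majorant plus the identity is a modulus for $\varphi$. In (b), take a common modulus $\omega_0$ for $\varphi$ and $\varphi^{-1}$. Then $\omega=\tau=\omega_0+\mathrm{id}$ satisfy (2) and (3).

**Part (c): the subgroups.** Let $T$ be the torsion subgroup of $\mathbb A$. We claim that
$$\operatorname{dist}(x,T)=\operatorname{dist}(x,\mathbb A_0)=\|x\|.\tag{6}$$
Clearly $\operatorname{dist}(x,T)\ge\operatorname{dist}(x,\mathbb A_0)\ge\|x\|$. For the reverse inequality we adapt [N, Theorem 2.12].

Let $t>\|x\|$. Choose $N\ge2$ with $|kx|\le t|k|$ for $|k|\ge N$, and put $C=\max_{0<k<N}|kx|$. On $\mathbb A\times\mathbb Z/N$ define
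$$Q(y,u)=\inf_{k\in\mathbb Z}\big(|y+kx|+t|k|+C[u\not\equiv k\bmod N]\big).$$
This semivalue extends the value of $\mathbb A$, since $|kx|\le t|k|+C[N\nmid k]$. The torsion element $(0,1)$ is within $t$ of $x$. By Lemma 2(iii), this extension embeds back into $\mathbb A$ while moving $x$ arbitrarily little. This proves (6).

Thus $T$ is dense in the closed subgroup $\mathbb A_0$. Every finite subgroup of $\mathbb A$ lies in $\mathbb A_0$, and every subgroup of exponent $N$ lies in the closed subgroup $\{x:Nx=0\}$. So (a) gives these subgroups the required extension properties for finite groups. Niemiec's uniqueness theorem identifies them with $\mathbb G_\infty(0)$ and $\mathbb G_\infty(N)$.

**Part (c): the quotient.** The group $B=\mathbb A/\mathbb A_0$ is complete and separable. By (6), its value is induced by $\|\cdot\|$, so it is $\mathbb Z$-homogeneous. In particular, $nB$ is closed for every $n\ge1$.

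For $x\in\mathbb A$, the semivalue
$$(y,l)\mapsto\inf_{k\in\mathbb Z}\big(|y+kx|+|l-kn|\,|x|\big)$$
on $\mathbb A\times\mathbb Z$ gives an extension of $\mathbb A$ in which $x=n(0,1)$. By Lemma 2(iii), $n\mathbb A$ is dense in $\mathbb A$. Hence $nB=B$. So $B$ is a complete normed $\mathbb Q$-vector space, and therefore a real Banach space.

By Lusky's theorem [L], the Gurariĭ space is the unique separable Banach space with the following property: every linear isometry into it from a subspace of a finite-dimensional normed space extends to that space with distortion arbitrarily close to $1$. We verify this property for $B$.

Let $p$ be a norm on $\mathbb R^n$ and let $u:(\mathbb R^m,p)\to B$ be a linear isometry, where $m\le n$. Lift $u(e_i)$ to $a_i\in\mathbb A$, and fix $\eta>0$. By Lemma 5, there is $C$ such that the value
$$\beta(k)=p(k)+\eta|k|_1+C[k\ne0]\qquad(k\in\mathbb Z^n)$$
satisfies $\beta(l)\ge|l\cdot a|$ for $l\in\mathbb Z^m$. Hence
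$$q(k)=\inf_{l\in\mathbb Z^m}\big(|l\cdot a|+\beta(k-l)\big)$$
extends $\operatorname{tp}a$, and $p\le q\le\beta$.

By Lemma 2(ii), some $c\in\mathbb A^n$ has type $q$ and satisfies $|c_i-a_i|<\eta$ for $i\le m$. Then $p(k)\le\|k\cdot c\|\le p(k)+\eta|k|_1$. Extend $u$ to a linear map $v$ by putting $v(e_i)=c_i+\mathbb A_0$ for $i>m$. We obtain
$$\big|\|v(k)\|-p(k)\big|\le2\eta|k|_1$$
on $\mathbb Z^n$, and hence on $\mathbb R^n$ by homogeneity and continuity. As $\eta$ is arbitrary, $B$ is the Gurariĭ space. ∎

## 6. Proof of Theorem B

**Part 1.** Suppose $K$ satisfies (C). By Proposition 7 and Lemma 3, some $M$ is saturated over $K$. By Lemma 4 and uniqueness, $M\cong\mathbb A$. The resulting embedding of $K$ is extendable by Lemma 2(iii). It is the saturated copy mentioned in the introduction, and Proposition 10(b) shows that it is unique up to an isometric automorphism.

If $K$ fails (C), Proposition 8 with $N=3$ excludes an extendable embedding into any separable valued group.

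For the remaining parts, note that *a bounded group satisfying (C) is precompact*. Indeed, every sequence in it has a subsequence whose values differ by at most $\varepsilon$. Condition (C) then gives two terms at distance at most $2\varepsilon$.

**Part 2.** If $K$ is compact, any two embeddings differ by an isometric automorphism, by Theorem A(b). This property in turn makes every embedding extendable, because every separable $H\supset K$ embeds into $\mathbb A$.

It remains to find a non-extendable embedding when $K$ is not compact. If $K$ is bounded, it fails (C), and part 1 applies. So let $K$ be unbounded.

The embeddings $K\to\mathbb A$ form a nonempty Polish space under pointwise convergence. For $x\in\mathbb A$ with $2x=0$, consider the open set
$$U_x=\{\iota:\ |\iota g+x|<|g|+\tfrac12\text{ for some }g\in K\}.$$
We show that it is dense. Take $\iota\notin U_x$, a tuple $s$ in $K$, and $0<\varepsilon<\frac12$. Identify $K$ with $\iota K$, so that $|h+x|\ge|h|$ for all $h\in K$. Choose $g\in K$ with $|g|\ge|l\cdot s+x|$ for each of the finitely many $l$ satisfying $\varepsilon|l|_1\le|x|$.

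For all integer vectors $l$ and all $m\in\mathbb Z$, we claim that
$$\big||l\cdot s-mx|-|l\cdot s+mg|\big|\le\varepsilon|l|_1+|m||g|.\tag{7}$$
One direction follows from $|l\cdot s+mg|-|m||g|\le|l\cdot s|\le|l\cdot s-mx|$. For the other, suppose first that $m$ is even or $\varepsilon|l|_1>|x|$. Then
$$|l\cdot s-mx|\le|l\cdot s|+\varepsilon|l|_1\le|l\cdot s+mg|+|m||g|+\varepsilon|l|_1 .$$
In the remaining case, $|l\cdot s-mx|=|l\cdot s+x|\le|g|\le|m||g|$. This proves (7).

By (7), the semivalue
$$Q(y,h)=\inf_{l,m}\big(|y+l\cdot s-mx|+|h-l\cdot s-mg|+\varepsilon|l|_1+|m||g|\big)$$
on $\mathbb A\times K$ extends the values of both factors. It satisfies $Q(-s_i,s_i)\le\varepsilon$ and $Q(x,g)\le|g|$.

Use Lemma 2(iii) to embed this group into $\mathbb A$ by a map $\theta$ that moves the elements $x,s_i$ of the first factor by less than $\varepsilon$. The embedding $h\mapsto\theta(0,h)$ belongs to $U_x$ and is within $2\varepsilon$ of $\iota$ on $s$. So $U_x$ is dense.

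By Baire's theorem, some $\iota$ belongs to $U_x$ for every $x$ in a countable dense subset of $\{x:2x=0\}$. Suppose $\iota$ extended to $K\times\mathbb Z/2$ with the value $|g|+[u\ne0]$. Then some $y$ with $2y=0$ would satisfy $|\iota g+y|=|g|+1$ for all $g$. This gives $\iota\notin U_x$ whenever $|x-y|<\frac12$, a contradiction.

**Part 3.** On a group of class $\mathcal O_0$ we have $\Delta=|\cdot|$. If $K$ satisfied (C), it would be bounded by Lemma 6, and hence compact. So $K$ fails (C).

Apply Proposition 8, using $\mathbb Z/3$ when $N=0$. The resulting groups belong to $\mathfrak G_\infty(N)$, and any given embedding $\iota:K\to\mathbb G_\infty(N)$ fails to extend to one of them, say $H$. But $H$ embeds into $\mathbb G_\infty(N)$ by Theorem A(a) and (c). No isometric automorphism can carry the restriction of that embedding to $\iota$. ∎

## 7. Proof of Theorem C

We write $G$ multiplicatively and put $|x|=d(x,1)$. We use two standard properties of $\mathbb U_r$ (see [M]): it is connected, and it has the following extension property.

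**(U)** Let $A\subset B$ be nonempty finite subsets. Let $f:A\to[0,\infty)$ satisfy $|f(a)-f(a')|\le d(a,a')\le f(a)+f(a')$. Then there is $x$ with
$$d(x,b)=\min_{a\in A}\big(f(a)+d(a,b)\big)\qquad(b\in B),$$
provided these numbers are at most $r$. In particular, $d(x,a)=f(a)$ on $A$.

Suppose that $G$ is not Boolean and that its elements of finite order form a nonmeagre set. Then some closed set $\{x:x^N=1\}$ contains a neighbourhood of a point $c$. Replacing $N$ by a multiple, assume $n:=N-1\ge2$. Let $\alpha(y)=cyc^{-1}$, an isometric automorphism. Expanding $(yc)^N=1$ gives $\rho>0$ such that
$$\alpha(y)\alpha^2(y)\cdots\alpha^n(y)=y^{-1}\qquad(|y|\le\rho).\tag{8}$$

**Step 1: choice of an element $s$.** Each closed set $I_k=\{s:\alpha^k(s)=s^{-1}\}$ is nowhere dense. Indeed, suppose $s_0$ is an interior point. Then the automorphism $t\mapsto s_0^{-1}\alpha^k(t)s_0$ inverts all small $t$. Applying this to products shows that sufficiently small elements commute. A connected group is generated by every neighbourhood of $1$, so $G$ is Abelian. The automorphism is then the identity, so all small elements have square $1$. Thus $G$ is Boolean, contrary to assumption.

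Choose $s\notin I_1\cup\dots\cup I_n$ with $|s|\le\min(\rho,r/2)$. Rescale the metric so that $|s|=1$. Now $\rho\ge1$ and $r\ge2$. Every distance prescribed below is at most $2$, so (U) applies.

Put $w_k=s\alpha^k(s)$ for $1\le k\le n$. Then $w_k\ne1$ and $d(s,w_k)=1$.

**Step 2: a chain from $1$ to $s$.** We construct $x_0=1,x_1,\dots,x_n=s$. Writing $z_j=x_{j-1}\alpha^j(s)^{-1}$, we require
$$d(x_j,s)=1-\tfrac jn,\qquad d(x_j,w_k)>\tfrac jn\qquad(0\le j<n,\ 1\le k\le n),\tag{9}$$
$$d(x_{j-1},x_j)=\tfrac1n,\qquad d(x_j,z_j)>1-\tfrac1n\qquad(1\le j\le n).\tag{10}$$
The point $x_0$ satisfies (9). If $x_{j-1}$ satisfies (9), bi-invariance gives
$$d(x_{j-1},z_j)=1,\qquad d(s,z_j)=d(w_j,x_{j-1})>\tfrac{j-1}n .$$
For $j=n$, this proves (10) with $x_n=s$.

For $j<n$, apply (U) with $f(x_{j-1})=\frac1n$ and $f(s)=1-\frac jn$, including $z_j$ and all $w_k$ in $B$. The resulting point $x_j$ satisfies
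$$d(x_j,w_k)=\min\big(\tfrac1n+d(x_{j-1},w_k),\ 2-\tfrac jn\big)>\tfrac jn,$$
$$d(x_j,z_j)=\min\big(\tfrac1n+1,\ 1-\tfrac jn+d(s,z_j)\big)>1-\tfrac1n .$$
This completes the construction.

**Step 3: the contradiction.** Put $u_j=\alpha^{-j}(x_{j-1}^{-1}x_j)$. By (10),
$$\alpha(u_1)\alpha^2(u_2)\cdots\alpha^n(u_n)=s,\qquad |u_j|=\tfrac1n,\qquad d(u_j,s^{-1})=d(x_j,z_j)>1-\tfrac1n .$$
Apply (U) to the constant function $\frac1n$ on $\{u_1,\dots,u_n\}$, with $s^{-1}\in B$. We get $y$ with $d(y,u_j)=\frac1n$ for all $j$ and $d(y,s^{-1})>1$.

But $|y|\le\frac2n\le\rho$, so (8) and bi-invariance give
$$d(y,s^{-1})=d(y^{-1},s)=d\big(\alpha(y)\cdots\alpha^n(y),\ \alpha(u_1)\cdots\alpha^n(u_n)\big)\le\sum_{j=1}^nd(y,u_j)=1 .$$
This contradiction proves Theorem C. ∎

**Corollary (Niemiec's conjecture).** For $r\in\{1,\infty\}$, every torsion group with a bi-invariant metric that is isometric to $\mathbb U_r$ is isometrically isomorphic to $\mathbb G_r(2)$. Every valued group of finite exponent isometric to the rational Urysohn space is Boolean.

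*Proof.* In the first case the group is Boolean, by Theorem C and Baire's theorem. Niemiec [N2] proved that $\mathbb U_r$ carries a unique Boolean valued group structure up to isometric isomorphism, and this structure is $\mathbb G_r(2)$ by [N, Theorem 5.1]. For the second assertion, pass to the completion, which is isometric to $\mathbb U_\infty$ and has the same exponent. ∎
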